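# Cyclic covers of the line with special period image: a proof by residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moonen showed that, among the positive-dimensional families of cyclic covers of $\mathbb P^1$ with prescribed local monodromy, exactly twenty sweep out a special subvariety of $\mathcal A_g$. We give a short proof over $\mathbb C$. It consists of differentiating the period map with respect to a branch point, followed by an elementary argument about fractional parts. It needs no reduction modulo $p$, no monodromy groups, no earlier classification and no computer.

*Mathematics Subject Classification:* 11G15, 14H40, 14G35.

*Keywords and phrases:* special subvarieties, cyclic covers, period maps.

## Introduction

**0.1.** The Coleman–Oort conjecture predicts that for large $g$ no special subvariety of $\mathcal A_g$ of positive dimension consists generically of Jacobians of smooth curves. A recent preprint of Chen [1] announces this for $g\ge 1000$. In small genus such subvarieties do exist. The examples of Shimura [15], de Jong and Noot [4] and Rohde [12] come from curves
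$$y^m=(x-t_1)^{a_1}\cdots(x-t_N)^{a_N},$$
where $m$, $N\ge4$ and $a=(a_1,\dots,a_N)$ are fixed and the $t_i$ move. Let $Z(m,N,a)\subset\mathcal A_g$ be the closure of the locus of their Jacobians. Moonen [10] determined when it is special. We reprove his theorem, and the proof yields the same list if one only assumes that the locus is totally geodesic.

**0.2. Main theorem.** — *The subvariety $Z(m,N,a)$ is special exactly when $(m,N,a)$ occurs, up to equivalence, among the twenty triples of Table 1. In all other cases it is not totally geodesic.*

**0.3.** The proof in [10] uses canonical liftings of ordinary Jacobians and the obstruction theory of Dwork and Ogus [5]. It also relies on monodromy theorems, on a classification due to Rohde [12], on Hodge groups of abelian varieties of small dimension, and on a computer search for $m\le60$. Mohajer and Zuo [8] extended the method to abelian covers. Moonen asks in [10] for a proof within Hodge theory.

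The earlier results in characteristic zero known to us restrict the dimensions $d_n$ of the eigenspaces of holomorphic forms. Colombo, Frediani and Ghigi [2] and Frediani [6] use the second fundamental form of the Torelli map. For $g\ge4$ this excludes families with $d_n,d_{-n}\ge2$ for some $n\ne-n$, or with $d_{m/2}\ge3$. Spelta and Tamborini [16] use monodromy to treat families in which no indefinite signature is repeated. These criteria do not apply, for instance, to four branch points with two conjugate pairs of eigenspaces of signature $(1,1)$.

**0.4.** The idea of our proof is as follows. In bounded coordinates on Siegel space a totally geodesic subvariety is linear. So a linear relation satisfied by the first derivatives of the period matrix $\tau$ at a general point is satisfied by all its derivatives. The first derivatives of an entry $\tau(\alpha,\omega)$ are residues of the product $\alpha\omega$. Suitable second derivatives, on the other hand, detect the local exponent of the factor $\alpha$. Comparing two factorizations of the same product therefore gives a contradiction. For $N=4$ the Schwarzian derivative takes the place of the second derivative.

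It follows that only one conjugate pair of eigenspaces is indefinite. The triples with this property can be listed by hand, by watching for carries in the sequence $a,2a,3a,\dots$ modulo $m$.

**0.5.** Several ingredients are borrowed. The linearity in Lemma 1.3 is classical (see [13]), Lemma 4.2(i) is a case of Rauch's variational formula [11], and the calculation in Lemma 5.2 goes back to Schwarz [14]. The quadratic relations we test are of the kind used in [4], [10] and [6]. The separate treatment of $N=4$ follows [10], where the numbers $|\lambda_i|$ of our Section 5 arise from Cartier matrices. Our second derivatives are values of the second fundamental form, as studied in [3], [2] and [6]; taking them in the direction of a single branch point makes them elementary. The list obtained in Section 7 is due to Rohde [12], but we derive it directly.

**0.6.** Sections 1 and 2 collect what we need about Siegel space and about the curves. Section 3 contains the table and the precise theorem. In Section 4 we differentiate the period map. We apply the result for $N=4$ in Section 5 and for $N\ge5$ in Section 6. Section 7 contains the enumeration.

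**0.7. Notation.** — We work over $\mathbb C$. The fractional part of a real number $x$ is written $\langle x\rangle$. Inequalities between vectors are meant coordinatewise.

## 1. Preliminaries on special subvarieties

**1.1.** Let $(V_{\mathbb Z},\Psi)$ be a unimodular symplectic lattice of rank $2g$. Siegel space $\mathfrak H$ consists of the Lagrangian subspaces of $V_{\mathbb C}$ on which $i\Psi(u,\bar u)$ is positive definite, and $\mathcal A_g=\mathrm{Sp}(V_{\mathbb Z})\backslash\mathfrak H$. A closed irreducible subvariety of $\mathcal A_g$ is *totally geodesic* if it is the image of a closed connected complex submanifold of $\mathfrak H$ that is totally geodesic for the invariant metric.

We use two standard facts about special subvarieties; see [9] and [7, Section 3].

* **(S1)** A special subvariety is totally geodesic.
* **(S2)** If $G\subset\mathrm{Sp}(V_{\mathbb Z})$ is a finite group, the image of its fixed locus $\mathfrak H^G$ is a special subvariety. In particular this image is closed, algebraic and irreducible, of dimension $\dim\mathfrak H^G$.

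**1.2.** Fix $H\in\mathfrak H$, so that $V_{\mathbb C}=H\oplus\bar H$. Any $F\in\mathfrak H$ satisfies $F\cap\bar H=0$, and is therefore the graph of a linear map $\tau\colon H\to\bar H$. As $F$ is Lagrangian, the bilinear form
$$\tau(u,v):=\Psi(\tau u,v)$$
on $H$ is symmetric. This identifies $\mathfrak H$ with a bounded convex domain in $\mathrm{Sym}^2H^\vee$, the Harish-Chandra realization. We call it the *chart centred at $H$*. The stabilizer of $H$ in $\mathrm{Sp}(V_{\mathbb R})$ acts linearly in this chart. So if $G$ fixes $H$, then $\dim\mathfrak H^G=\dim(\mathrm{Sym}^2H)^G$.

**1.3. Lemma.** — *Let $Y\subset\mathfrak H$ be a closed connected totally geodesic complex submanifold through $H$. In the chart centred at $H$, it coincides near $0$ with its tangent space $W$.*

*Proof.* For $|z|=1$, the map that is $\bar z$ on $H$ and $z$ on $\bar H$ lies in $\mathrm{Sp}(V_{\mathbb R})$, and it acts by $\tau\mapsto z^2\tau$. This isometry fixes $0$ and preserves $W$, so it preserves $Y=\exp_0(W)$. Near $0$, write $Y$ as the graph of a holomorphic map $f$ from $W$ to a complement, with $f(w)=O(|w|^2)$. Then $f(z^2w)=z^2f(w)$ for all $|z|=1$, and the Taylor expansion gives $f=0$. ∎

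## 2. The curves and their differentials

**2.1.** We consider triples $(m,N,a)$ with $m\ge2$, $N\ge4$ and
$$0<a_i<m,\qquad \textstyle\sum_i a_i\equiv0 \pmod m,\qquad \gcd(m,a_1,\dots,a_N)=1.$$
Two triples are *equivalent* if they differ by permuting the $a_i$ and multiplying $a$ by a unit modulo $m$.

Let $T\subset\mathbb C^N$ be the set of points with distinct coordinates. For $t\in T$, let $C_t$ be the smooth projective model of $y^m=\prod(x-t_i)^{a_i}$, and let $g$ be its genus. It is a connected cyclic cover of the $x$-line, unramified over $\infty$. We denote the covering group by $G$. The Jacobians define a morphism $T\to\mathcal A_g$, and $Z=Z(m,N,a)$ is the closure of its image. Equivalent triples give the same $Z$.

**2.2.** For $n\in\mathbb Z/m\mathbb Z$ put
$$\mu_i(n)=\Big\langle\frac{na_i}{m}\Big\rangle,\qquad \delta(n)=\sum_i\mu_i(n)\in\mathbb Z,\qquad I(n)=\{i:\mu_i(n)\ne0\}.$$
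By the gcd condition, the vector $\mu(n)=(\mu_i(n))_i$ determines $n$. For $n\neq0$ we therefore have $\delta(n)\ge1$, and we set $d_n=\delta(n)-1$. (This is the number $d_{-n}$ of [10].) Note that
$$\delta(n)+\delta(-n)=\#I(n).\tag{2.1}$$

We call $n$ *full* if $\#I(n)=N$. Every unit is full. We call $n$ *mixed* if $\delta(n)\ge2$ and $\delta(-n)\ge2$, that is, if $n\neq 0$ and $d_nd_{-n}>0$.

Consider the form
$$\eta_n=y^{-n}\prod_i(x-t_i)^{\lfloor na_i/m\rfloor}\,dx=\prod_i(x-t_i)^{-\mu_i(n)}\,dx .$$
The first expression fixes the branch of the second, and it shows that
$$\eta_n\eta_{-n}=\frac{dx^2}{\prod_{i\in I(n)}(x-t_i)}.\tag{2.2}$$

**2.3. Lemma.** — *The eigenspaces of $G$ in $H^0(C_t,\Omega^1)$ are the spaces*
$$H_n(t)=\{P\eta_n : P\in\mathbb C[x],\ \deg P<d_n\},\qquad n\ne0 .$$

*Proof.* A meromorphic eigenform is $P\eta_n$ for some $n$ and some $P\in\mathbb C(x)$. At a point over $t_i$ with ramification index $e$, the form $(x-t_i)^\nu dx$ has order $e(\nu+1)-1$. So $P\eta_n$ is regular over $\mathbb C$ if and only if $P$ is a polynomial. It is regular over $\infty$ if and only if $\deg P\le\delta(n)-2$. ∎

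**2.4. Lemma.** — (i) *We have $\delta(k+l)\le\delta(k)+\delta(l)$. If equality holds, then $\mu(k+l)=\mu(k)+\mu(l)$.*

(ii) *Suppose $\delta(1)=1$, and call $k$ an* ascent *if $\delta(k)>\delta(k-1)$. An ascent satisfies $\delta(k)=\delta(k-1)+1$ and $\mu(k)\ge\mu(1)$. An ascent with $\delta(k)=2$ is full and mixed.*

(iii) *Every triple has a class that is full and mixed.*

*Proof.* The vector $\mu(k)+\mu(l)-\mu(k+l)$ has entries in $\{0,1\}$. This gives (i). Applying (i) to $(k-1)+1$ gives the first assertion of (ii). In particular an ascent is full. If also $\delta(k)=2$, then $\delta(-k)=N-2\ge2$ by (2.1).

For (iii), we are done if $1$ is mixed. Otherwise, after replacing $a$ by $-a$ if necessary, we have $\delta(1)=1$ and $\delta(m-1)=N-1$. The first positive integer $k$ with $\delta(k)>1$ is then an ascent with $\delta(k)=2$. ∎

## 3. The twenty families and the statement of the result

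**3.1.** Let $G$ act on $V_{\mathbb Z}=H^1(C_t,\mathbb Z)$. By (S2), $Z$ lies in a special subvariety $S$, the image of $\mathfrak H^G$. By 1.2 and Lemma 2.3,
$$\dim S=\sum_{\{n,-n\},\ n\ne-n}d_nd_{-n}\ +\sum_{n=-n\ne0}\frac{d_n(d_n+1)}2 .\tag{3.1}$$
Only mixed classes contribute. On the other hand $\dim Z\ge N-3$, by Torelli's theorem or by Remark 4.3 below. Consider the following condition.

> **(P)** The mixed classes form a single pair $\{n,-n\}$. Moreover, either $\min(d_n,d_{-n})=1$, or $n=-n$ and $d_n=2$.

We allow $n=-n$ whenever we speak of a pair.

If (P) holds, then $n$ is full by Lemma 2.4(iii), so $d_n+d_{-n}=N-2$. In each case (3.1) gives $\dim S=N-3$. Hence $Z=S$, and $Z$ is special.

**3.2.** Each triple in Table 1 satisfies (P), as one reads off from the column of dimensions. The numbering is that of [10]. To recover the representatives used there in rows 11, 15, 16, 17, 18, 19, 20, multiply $a$ by $3,5,2,2,3,7,7$ respectively and reorder.

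| no. | $g$ | $m$ | $N$ | $a$ | $(d_1,\dots,d_{m-1})$ | mixed classes |
|---|---|---|---|---|---|---|
| 1 | 1 | 2 | 4 | (1,1,1,1) | (1) | 1 |
| 2 | 2 | 2 | 6 | (1,1,1,1,1,1) | (2) | 1 |
| 3 | 2 | 3 | 4 | (1,1,2,2) | (1,1) | ±1 |
| 4 | 2 | 4 | 4 | (1,2,2,3) | (1,0,1) | ±1 |
| 5 | 2 | 6 | 4 | (2,3,3,4) | (1,0,0,0,1) | ±1 |
| 6 | 3 | 3 | 5 | (1,1,1,1,2) | (1,2) | ±1 |
| 7 | 3 | 4 | 4 | (1,1,1,1) | (0,1,2) | 2 |
| 8 | 3 | 4 | 5 | (1,1,2,2,2) | (1,0,2) | ±1 |
| 9 | 3 | 6 | 4 | (1,3,4,4) | (1,0,0,1,1) | ±1 |
| 10 | 4 | 3 | 6 | (1,1,1,1,1,1) | (1,3) | ±1 |
| 11 | 4 | 5 | 4 | (1,1,1,2) | (0,1,1,2) | ±2 |
| 12 | 4 | 6 | 4 | (1,1,1,3) | (0,0,1,1,2) | 3 |
| 13 | 4 | 6 | 4 | (1,1,2,2) | (0,1,0,1,2) | ±2 |
| 14 | 4 | 6 | 5 | (2,2,2,3,3) | (1,1,0,0,2) | ±1 |
| 15 | 5 | 8 | 4 | (1,1,2,4) | (0,0,1,0,1,1,2) | ±3 |
| 16 | 6 | 5 | 5 | (1,1,1,1,1) | (0,1,2,3) | ±2 |
| 17 | 6 | 7 | 4 | (1,2,2,2) | (0,1,2,0,1,2) | ±2 |
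| 18 | 6 | 10 | 4 | (1,2,2,5) | (0,0,1,1,0,0,1,1,2) | ±3 |
| 19 | 7 | 9 | 4 | (2,2,2,3) | (0,1,1,2,0,0,1,2) | ±2 |
| 20 | 7 | 12 | 4 | (1,1,4,6) | (0,0,0,0,1,0,1,1,1,1,2) | ±5 |

**Table 1: the triples for which $Z$ is special**

**3.3. Theorem.** — *For a triple $(m,N,a)$ as in 2.1, the following are equivalent.*

(a) *$Z(m,N,a)$ is special.*

(b) *$Z(m,N,a)$ is totally geodesic.*

(c) *Condition* (P) *holds.*

(d) *The triple is equivalent to one in Table 1.*

The implications (d) ⇒ (c) ⇒ (a) ⇒ (b) are 3.2, 3.1 and (S1). We prove (b) ⇒ (c) in Sections 5 and 6, and (c) ⇒ (d) in Section 7.

## 4. Derivatives of the period map

**4.1.** Over a ball $B\subset T$, identify the lattices $H^1(C_t,\mathbb Z)$ with $V_{\mathbb Z}$. The period map $B\to\mathfrak H$ sends $t$ to $F_t=H^0(C_t,\Omega^1)$. Choose $b\in B$, and let $\tau=\tau_t$ be the period map in the chart centred at $H=F_b$. For $\alpha\in F_t$, let $\hat\alpha\in H$ be the projection of its class along $\bar H$. Thus $[\alpha]=\hat\alpha+\tau\hat\alpha$, and $\hat\alpha=\alpha$ when $t=b$.

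Fix an index $j$, and write a dot for $\partial_j=\partial/\partial t_j$. Suppose $\alpha\in F_t$ depends holomorphically on $t$. Differentiating at fixed $x$ gives a meromorphic form $\dot\alpha$. Differentiation of periods under the integral sign shows that $\dot\alpha$ has no residues and represents $\partial_j[\alpha]$. Hence
$$[\dot\alpha]=(1+\tau)\,\partial_j\hat\alpha+\dot\tau\hat\alpha .\tag{4.1}$$
The first term on the right lies in $F_t$, and the second in $\bar H$.

**4.2. Lemma.** — (i) *There is a constant $c\ne0$, depending only on $m$, such that for all $n$, all $\alpha\in H_n(t)$ and all $\omega\in H_{-n}(t)$,*
$$\dot\tau(\hat\alpha,\hat\omega)=c\operatorname{Res}_{x=t_j}\frac{\alpha\omega}{dx}.$$
*The residue is taken on the $x$-line.*

(ii) *Let $\alpha,\beta\in F_t$ depend holomorphically on $t$, and suppose $\dot\alpha=-\kappa\beta$ for a constant $\kappa$. Then*
$$\dot\tau\hat\alpha=0,\qquad \partial_j\hat\alpha=-\kappa\hat\beta,\qquad \ddot\tau\hat\alpha=\kappa\,\dot\tau\hat\beta .$$

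*Proof.* (i) Extend $\alpha=P\eta_n$ to nearby fibres, keeping $P$ fixed. As $F_t$ and $\bar H$ are isotropic, (4.1) gives $\dot\tau(\hat\alpha,\hat\omega)=\Psi([\dot\alpha],[\omega])$. By the bilinear relation for forms of the second kind, this is $\pm2\pi i$ times the sum of the residues of $(\int\dot\alpha)\,\omega$ on $C_t$, with a universal sign.

Put $z=x-t_j$ and $\mu=\mu_j(n)$, so that $\dot\alpha=\mu\alpha/z$. If $\mu=0$, both sides of the formula vanish. Otherwise $\dot\alpha$ has poles only over $t_j$. Near such a point write
$$\alpha=z^{-\mu}f(z)\,dz,\qquad \omega=z^{\mu-1}h(z)\,dz,$$
with $f$ and $h$ holomorphic. Then $\int\dot\alpha=-z^{-\mu}(f(0)+O(z))$, so the polar part of $(\int\dot\alpha)\,\omega$ is $-f(0)h(0)\,dz/z$. Now $f(0)h(0)$ is the residue in the statement, and the residues of $dz/z$ at the points over $t_j$ add up to $m$.

(ii) The left side of (4.1) lies in $F_t$, and $F_t\cap\bar H=0$. This gives the first two identities. Differentiating the first gives the third. ∎

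**4.3. Remark.** — Take a full mixed class $n$. The products of $H_n(t)$ with $H_{-n}(t)$ include $x^k\,dx^2/\prod_i(x-t_i)$ for $0\le k\le N-4$. The corresponding residues at $t_1,\dots,t_N$ form a Vandermonde matrix of rank $N-3$, up to nonzero factors in the columns. So (i) shows that $\dim Z\ge N-3$.

**4.4. Proposition.** — *Suppose $Z$ is totally geodesic. Then $b$ can be chosen with the following property. If*
$$\alpha\in H_n(b),\quad\omega\in H_{-n}(b),\quad\alpha'\in H_{n'}(b),\quad\omega'\in H_{-n'}(b)$$
*satisfy $\alpha\omega=\alpha'\omega'$, then $\tau_t(\alpha,\omega)=\tau_t(\alpha',\omega')$ for all $t$ near $b$. In particular the same equality holds for every derivative of $\tau$ at $b$.*

*Proof.* Let $Y\subset\mathfrak H$ be a totally geodesic submanifold as in 1.1 with image $Z$. The ball $B$ is the union of the preimages of the countably many translates of $Y$ under $\mathrm{Sp}(V_{\mathbb Z})$. These preimages are closed analytic subsets, so one of them is all of $B$. We may thus assume that $B$ maps into $Y$.

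Since $T\to Z$ is dominant, we can choose $b\in B$ at which the period map has rank $\dim Z=\dim Y$. The tangent space $W$ of $Y$ at $F_b$ is then spanned by $\partial_1\tau(b),\dots,\partial_N\tau(b)$. By Lemma 4.2(i), each $w\in W$ satisfies $w(\alpha,\omega)=w(\alpha',\omega')$. By Lemma 1.3, $\tau_t\in W$ for $t$ near $b$. ∎

## 5. Proof of the theorem: the case of four branch points

**5.1.** Assume that $N=4$ and that $Z$ is totally geodesic, and choose $b$ as in Proposition 4.4. By (2.1), a class $n$ is mixed if and only if it is full and $\delta(n)=2$. In that case $d_n=d_{-n}=1$. To prove (P) we only have to show that the mixed pair is unique. For mixed $n$, define
$$\lambda_i(n)=\mu_i(n)+\mu_4(n)-1\qquad(i=1,2,3).$$

**5.2. Lemma.** — *For each $i$, the number $|\lambda_i(n)|$ is the same for all mixed $n$.*

*Proof.* Keep $t_i=b_i$ for $i\le3$, and let $s=t_4$ vary. By (2.2) the product $\eta_n\eta_{-n}$ is the same for all mixed $n$. By Proposition 4.4, so is the function
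$$f(s)=\tau_t\big(\eta_n(b),\eta_{-n}(b)\big).$$
It is nonconstant by Lemma 4.2(i). We shall recover $\lambda_i(n)^2$ from $f$.

Write $\eta=\eta_n$ and $\mu_i=\mu_i(n)$. Projection along $\bar H$ commutes with $G$, and $H_n(b)$ is a line. So $\hat\eta=u(s)\,\eta_n(b)$ for a function $u$ with $u(b_4)=1$, and $\Psi([\eta],\eta_{-n}(b))=uf$. Thus $u$ and $uf$ are both obtained by applying constant linear functionals to $[\eta]$.

Put $R(x)=\prod_{i\le3}(x-t_i)$ and $p(s)=\sum_{i\le3}(\mu_i+\mu_4)/(s-t_i)$. Then
$$
\begin{aligned}
d\Big(\frac{R(x)}{x-s}\cdot\frac{\eta}{dx}\Big)
&=\frac{R(x)}{x-s}\Big(\sum_{i\le3}\frac{1-\mu_i}{x-t_i}-\frac{1+\mu_4}{x-s}\Big)\eta\\
&=-\Big(\frac{(1+\mu_4)R(s)}{(x-s)^2}+\frac{R(s)p(s)}{x-s}+\ell(s)\Big)\eta
\end{aligned}
$$
for a polynomial $\ell$. The second line is the expansion in powers of $x-s$. No positive power occurs, because $\sum_{i\le3}(1-\mu_i)=1+\mu_4$.

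We have $\dot\eta=\mu_4\eta/(x-s)$ and $\ddot\eta=\mu_4(1+\mu_4)\eta/(x-s)^2$. So $\ddot\eta+p\dot\eta+q\eta$ is exact, where $q=\mu_4\ell(s)/R(s)$ has at most simple poles. Hence $f$ is a quotient of two solutions of $\ddot v+p\dot v+qv=0$. Its Schwarzian derivative is therefore
$$\frac{\dddot f}{\dot f}-\frac32\Big(\frac{\ddot f}{\dot f}\Big)^2=2q-\dot p-\frac{p^2}{2}.$$
In this rational function the coefficient of $(s-t_i)^{-2}$ is $\frac12(1-\lambda_i(n)^2)$. ∎

**5.3.** For mixed $n$ we have $\lambda(-n)=-\lambda(n)$. The vector $\lambda=\lambda(n)$ determines $\mu=\mu(n)$, and hence $n$, through
$$2\mu_4=1+\lambda_1+\lambda_2+\lambda_3,\qquad \mu_i=1+\lambda_i-\mu_4\quad(i\le 3).\tag{5.1}$$

Suppose $n'\ne\pm n$ is also mixed. By Lemma 5.2, after replacing $n'$ by $-n'$ if necessary and renumbering the first three indices, we have
$$\lambda(n')=(-\lambda_1,\lambda_2,\lambda_3).$$
Here $\lambda_1\ne0$ because $n'\ne n$, and $(\lambda_2,\lambda_3)\ne(0,0)$ because $n'\ne-n$.

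By (5.1), $\mu(n)-\mu(n')=(\lambda_1,-\lambda_1,-\lambda_1,\lambda_1)$. As $0<|\lambda_1|<1$, this gives
$$\mu(n-n')=(\theta,1-\theta,1-\theta,\theta),\qquad\theta=\langle\lambda_1\rangle\ne0 .$$
So $n-n'$ is mixed, and $\lambda_2(n-n')=\lambda_3(n-n')=0$. This contradicts Lemma 5.2, and (b) ⇒ (c) is proved for $N=4$.

## 6. Proof of the theorem: at least five branch points

**6.1.** Assume that $N\ge5$ and that $Z$ is totally geodesic, and choose $b$ as in Proposition 4.4. If $n$ is full and mixed, then $d_n+d_{-n}=N-2\ge3$. So every full mixed pair contains a class $n$ with $d_n\ge2$.

For such an $n$, let $\beta=P\eta_n$, where $P$ is independent of $t$ and $\deg P\le d_n-2$. The form $\alpha=(x-t_j)\beta$ is holomorphic, and $\dot\alpha=-(1-\mu_j(n))\beta$. The two parts of Lemma 4.2 give, at $t=b$ and for all $\omega\in H_{-n}(b)$,
$$\ddot\tau\big((x-b_j)\beta,\ \omega\big)=\big(1-\mu_j(n)\big)\cdot c\operatorname{Res}_{x=b_j}\frac{\beta\omega}{dx}.\tag{6.1}$$
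We abbreviate $r_j=c/\prod_{i\ne j}(b_j-b_i)$, which is nonzero.

**6.2. Lemma.** — (i) *There is exactly one full mixed class $n$ with $d_n\ge2$.*

(ii) *Every mixed class is full.*

(iii) *If the class $n$ in* (i) *satisfies $n=-n$, then $d_n=2$.*

*Proof.* (i) Such a class exists by Lemma 2.4(iii) and 6.1. By (2.2), the product of $(x-b_j)\eta_n$ and $\eta_{-n}$ is the same for all such $n$. By Proposition 4.4 and (6.1), so is $(1-\mu_j(n))\,r_j$. This holds for every $j$, so it determines $\mu(n)$ and hence $n$.

(ii) Let $n$ be as in (i), and suppose that $n'$ is mixed with $\mu_j(n')=0$. By (2.2), on $C_b$ we have
$$\eta_{n'}\eta_{-n'}=Q\,\eta_n\eta_{-n},\qquad Q=\prod_{i\notin I(n')}(x-b_i).$$
By (2.1), $\deg Q\le N-4=1+(d_n-2)+(d_{-n}-1)$. So we can factor $Q=(x-b_j)P_1P_2$ with $\deg P_1\le d_n-2$ and $\deg P_2\le d_{-n}-1$. Proposition 4.4 and (6.1) give
$$\ddot\tau(\eta_{n'},\eta_{-n'})=\ddot\tau\big((x-b_j)P_1\eta_n,\ P_2\eta_{-n}\big)=(1-\mu_j(n))\,P_1(b_j)P_2(b_j)\,r_j\ne0 .$$
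But $\dot\eta_{n'}=0$, so the left side vanishes by Lemma 4.2(ii) with $\kappa=0$. This is a contradiction.

(iii) Here all $\mu_i(n)$ equal $\frac12$. Suppose $d_n\ge3$. The forms $\alpha_k=(x-t_j)^k\eta_n$ are then holomorphic for $k=0,1,2$, and $\dot\alpha_k=-(k-\frac12)\alpha_{k-1}$ for $k=1,2$. Put $e_k=\hat\alpha_k$. By Lemma 4.2(ii) we have, identically in $t$,
$$\dot e_1=-\tfrac12e_0,\qquad\dot e_2=-\tfrac32e_1,\qquad\dot\tau e_1=0,\qquad\ddot\tau e_1=\tfrac12\dot\tau e_0,\qquad\ddot\tau e_2=\tfrac32\dot\tau e_1=0 .$$
By symmetry of $\dot\tau$, also $\ddot\tau(e_1,e_1)=\frac12\dot\tau(e_0,e_1)=0$. Differentiating the identities $\ddot\tau e_2=0$ and $\ddot\tau(e_1,e_1)=0$, we find at $b$
$$\dddot\tau(e_2,e_0)=\tfrac32\,\ddot\tau(e_1,e_0)=\tfrac34\,r_j,\qquad\dddot\tau(e_1,e_1)=\ddot\tau(e_1,e_0)=\tfrac12\,r_j .$$
Since $\alpha_2\alpha_0=\alpha_1^2$, this contradicts Proposition 4.4. ∎

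**6.3.** By (i) and (ii), the only mixed classes are $\pm n$. If $d_{-n}\ge2$, then $n=-n$ by (i), and $d_n=2$ by (iii). So (P) holds, and (b) ⇒ (c) is proved for all $N$.

## 7. Proof of the theorem: the enumeration

We now assume (P) and show that the triple is equivalent to one in Table 1.

**7.1.** Suppose first that every unit is mixed. Then $\pm1$ are the only units and the only mixed classes, so $m\in\{2,3,4,6\}$.

For $m=2$ we have $d_1=(N-2)/2\le2$, which gives nos. 1 and 2. For $m>2$, condition (P) allows us to assume $d_1=1$, that is, $\sum a_i=2m$. For $m=3$ this gives nos. 3, 6 and 10.

For $m=4$ or $6$ the class $m/2$ is not mixed, so exactly two of the $a_i$ are odd. For $m=4$ this leaves $(1,2,2,3)$ and $(1,1,2,2,2)$, which are nos. 4 and 8.

For $m=6$ the class $2$ is not mixed either. Since $\mu_i(\pm2)\ge\frac13$ whenever $a_i\ne3$, at most three entries differ from $3$. So $3$ occurs once or twice. If it occurs twice, the other entries are even with sum $6$, and we get nos. 5 and 14. If it occurs once, there are three other entries, with sum $9$ and exactly one of them odd. We get $(1,3,4,4)$ or its negative $(5,3,2,2)$, which is no. 9.

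**7.2.** From now on, suppose that some unit is not mixed. Passing to an equivalent triple, we may assume that $\delta(1)=1$ and that the numbers $\mu_i:=\mu_i(1)=a_i/m$ are in increasing order. Thus $\sum a_i=m$. We represent the mixed classes by integers $n$ and $m-n$, with $2\le n\le m/2$.

**7.3. Lemma.** — (i) *We have $\delta(k)=1$ for $1\le k<n$, and $\delta(n)=2$.*

(ii) *For $n<k\le m/2$ we have $\delta(-k)=1$. Equivalently,*
$$\sum_i\lceil k\mu_i\rceil=k+1.\tag{7.1}$$

(iii) *If $m\ne2n+1$, then $N=4$ and $\mu_i\le\mu_i(n)\le1-\mu_i$ for all $i$.*

*Proof.* By Lemma 2.4(ii), $\delta$ can leave the value $1$ only by an ascent to $2$, and this ascent is mixed. In the range $1,\dots,m-1$ it can therefore occur only at $n$ or at $m-n$. Since $\delta(n)\ge2$, this proves (i).

In (ii) the class $k$ is not mixed, so $\delta(k)=1$ or $\delta(m-k)=1$. The interval $[k,m-k]$ contains neither $n$ nor $m-n$, so the first alternative implies the second. For (7.1), use $\langle-k\mu_i\rangle=\lceil k\mu_i\rceil-k\mu_i$.

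In (iii), both $n$ and $m-n$ are ascents to $2$. This follows from (i) if $m=2n$, and from (i) and (ii) with $k=n+1$ if $m\ge2n+2$. So $n$ is full, $N=\delta(n)+\delta(-n)=4$, and both $\mu_i(n)$ and $\mu_i(-n)=1-\mu_i(n)$ are at least $\mu_i$. ∎

**7.4.** If $m=5$, then $a$ is $(1,1,1,2)$ or $(1,1,1,1,1)$, which are nos. 11 and 16. Assume now that $m\ne5$.

If $m=2n+1$, then $m\ge7$, and $n$ and $2$ are units. Multiplying $a$ by a unit, we can make $\pm2$ the mixed pair. The class $1$ is then not mixed, so we can choose the sign of this unit such that again $\delta(1)=1$. We are back in the situation of 7.2, now with $n=2$ and $m\ne2n+1$.

So we may assume that Lemma 7.3(iii) applies. In particular $N=4$ and $\mu_4\le\frac12$. If $\mu_4=\frac12$, then $m$ is even, $\mu_1+\mu_2+\mu_3=\frac12$, and $n$ is odd because it is full. There are three cases.

*Case 1: $\mu_4<\frac12$.* Then $\mu(2)=2\mu(1)$, so $n=2$. Taking $k=3,4,5$ in (7.1) gives
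$$\mu_4\le\tfrac13\ \text{ if }m\ge6,\qquad\mu_3\le\tfrac14\ \text{ if }m\ge8,\qquad\mu_2\le\tfrac15\ \text{ if }m\ge10 .$$
Since $\frac15+\frac15+\frac14+\frac13<1$, we have $m\le9$. For $m=4,6,7,8,9$ the bounds leave only
$$(1,1,1,1),\quad(1,1,2,2),\quad(1,2,2,2),\quad(2,2,2,2),\quad(2,2,2,3),$$
respectively. The fourth violates the gcd condition. The others are nos. 7, 13, 17 and 19.

*Case 2: $\mu_4=\frac12$ and $\mu_3<\frac13$.* Then $\mu(3)=(3\mu_1,3\mu_2,3\mu_3,\frac12)$, so $n=3$. Taking $k=5,7$ in (7.1) gives
$$\mu_3\le\tfrac15\ \text{ if }m\ge10,\qquad\mu_2\le\tfrac17\ \text{ if }m\ge14 .$$
Since $\frac17+\frac17+\frac15<\frac12$, we have $m\le12$. For $m=6,8,10,12$ the bounds leave only
$$(1,1,1,3),\quad(1,1,2,4),\quad(1,2,2,5),\quad(2,2,2,6),$$
respectively. The last violates the gcd condition. The others are nos. 12, 15 and 18.

*Case 3: $\mu_4=\frac12$ and $\mu_3\ge\frac13$.* As $n\ge3$, Lemma 7.3(i) gives $\delta(n)=\delta(n-2)+\delta(2)$. By Lemmas 2.4(i) and 7.3(iii),
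$$2\mu_3=\mu_3(2)\le\mu_3(n)\le1-\mu_3 .$$
Hence $\mu_3=\frac13$ and $m=6(a_1+a_2)$. Now $\mu(5)=(5\mu_1,5\mu_2,\frac23,\frac12)$, so $n=5$. If $m\ge14$, then (7.1) applies with $k=7$. This is impossible, because its left side is at least $1+1+3+4=9$. Therefore $m=12$ and $a=(1,1,4,6)$, which is no. 20.

This proves (c) ⇒ (d), and with it Theorem 3.3. ∎
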